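\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\avg}{avg}

\title{Modeling Spatial and Spatio-temporal Random Fields\\ with Lattice D-vines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vine copulas define stationary time series, but in space they have been available only for a fixed finite set of sites. This paper constructs vine copula random fields on $\Z^k$ for every $k$, named lattice D-vines (LDvine). Any finite set of lags, with an arbitrary bivariate copula density at each lag, defines a strictly stationary Markov random field with any prescribed continuous margin. The field has a closed-form density on windows that exhaust the lattice, and it can be simulated exactly in linear time. If the pair copulas have maximal correlations $\rho_j<1$, then the maximal correlation between past and future half-spaces is at most $\tanh(\sum_j\artanh\rho_j)$. This bound is sharp, and it gives exponential mixing however strong the local dependence is. Every stationary random field with a continuous margin is a limit in distribution of LDvines with only $k$ pair copulas. For a single realization, we prove asymptotic normality of the rank-based sequential estimator and consistency of sequential BIC selection. A special case links arbitrary univariate D-vines through arbitrary lead-lag copulas without changing their laws.
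\end{abstract}

\noindent\textit{Keywords}: D-vine, Kolmogorov consistency, Markov random field, maximal correlation, spatio-temporal dependence, sequential estimation

\section{Introduction}
Data indexed by space and time often show tail dependence and asymmetry that Gaussian models cannot describe. A useful model for such data should leave the margins and the local dependence free, have a likelihood that can be evaluated, and define one stationary process, so that inference from a single realization makes sense.

For time series, pair-copula constructions \citep{Joe96,BC02,Aas09} meet all three requirements. Any $p$ bivariate copulas define a stationary Markov chain of order $p$. This is the uDvine of \citet{ZSZ}, which extends the first-order chains of \citet{CF06}. See \citet{Smith15} and \citet{BS15} for multivariate versions, \citet{NKM} for a characterization of the vines that make a finite-dimensional series stationary, and \citet{BM22} for infinite order. To reach spatio-temporal data, \citet{ZSZ} join $d$ uDvines by a copula for their innovations. In the resulting CuDvine, the spatial copula has to come from another model class, and no series may Granger-cause another.

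In space, no comparable construction has been available. Spatial vines \citep{Graler14,ECS15} are built for given locations or local neighborhoods, and the vines for different sets of locations need not be margins of one another. The review of \citet{BK26} makes this problem of Kolmogorov consistency a central theme, and it lists vines among the models for finite spatial domains. Copulas derived from latent random fields \citep{KHG18,BAC24} are consistent, but their pairwise dependence is dictated by the latent construction. There is an evident obstacle to using vines on a lattice: the first level of a vine is a tree, while the four edges of a unit square form a cycle.

In this paper we show that the obstacle can be avoided in every dimension. The lags of the model generate a partial order on $\Z^k$. We prove that the D-vines on the finite sets that are convex for this order are exactly consistent, whatever the pair copulas are. They therefore define a random field, which we call a lattice D-vine (LDvine). To our knowledge, it is the first stationary random field in dimension $k\ge2$ that is a vine with freely chosen pair copulas.

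The contributions concern both probability and inference. On the probabilistic side, Theorem~\ref{exist} constructs the field. Theorem~\ref{mix} gives a sharp inequality for maximal correlations, which shows that LDvine has no long-range order at any strength of dependence. Such order is common in other Markov random fields. Theorem~\ref{dense} shows that these explicit models are dense among all stationary fields. On the statistical side, Theorem~\ref{est} gives the limit law of the rank-based sequential estimator and the consistency of BIC, under conditions on the pair copulas alone. For $k=1$, the latter answers under our conditions the question left open in Remark~2 of \citet{ZSZ}.

Section 2 defines LDvine, states its probabilistic properties and compares it with earlier models. Section 3 treats estimation and selection, Section 4 treats flexibility, and Section 5 concludes. All proofs are in the Appendix.

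\section{The D-vine based Random Field Models}
\subsection{Background}
A \emph{pair copula} is a measurable $c:[0,1]^2\to[0,\infty)$ that integrates to one in each argument for every value of the other. Its conditional distribution functions are
\[
g_c^-(a,b)=\int_0^a c(x,b)\,dx,\qquad g_c^+(a,b)=\int_0^b c(a,y)\,dy .
\]
Given pair copulas $c_{il}$, $1\le i<l\le T$, put $a_{ii}=b_{ii}=x_i$ and
\[
a_{il}=g^-_{c_{il}}(a_{i,l-1},b_{i+1,l}),\qquad b_{il}=g^+_{c_{il}}(a_{i,l-1},b_{i+1,l}).
\]
The D-vine is the law of $(X_1,\dots,X_T)$ with density $\prod_{i<l}c_{il}(a_{i,l-1},b_{i+1,l})$. We use three standard facts \citep{Joe96,BC02,Aas09}.
\begin{itemize}
\item[(D1)] This is a probability density, and the margin of any consecutive block is the D-vine on that block.
\item[(D2)] Given the variables between them, $X_i$ and $X_l$ have continuous distribution functions, with values $a_{i,l-1}$ and $b_{i+1,l}$, and their conditional copula is $c_{il}$.
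\item[(D3)] Given $X_1,\dots,X_{l-1}$, the variable $X_l$ has distribution function $b_{1l}$. Its density is the product of the factors with right endpoint $l$.
\end{itemize}
The \emph{maximal correlation} $\rho(X,Y)$ is the supremum of the correlations between square-integrable functions of $X$ and of $Y$. We write $\rho(c)$ when $(X,Y)$ has density $c$.

\subsection{Lattice D-vine (LDvine)}
\subsubsection{Model specification of LDvine}
Let $\prec$ be the lexicographic order on $\Z^k$. Choose any lags
\[
0=h_0\prec h_1\prec\dots\prec h_m ,
\]
and a pair copula $c_{j,t}$ for each pair of sites $(t-h_j,t)$, $1\le j\le m$. The model is \emph{homogeneous} if $c_{j,t}=c_j$ for all $t$. For a configuration $u=(u_t)$, put $a_t^0=b_t^0=u_t$, and for $s=t-h_j$ put
\begin{equation}\label{rec}
a_s^j=g^-_{c_{j,t}}(a_s^{j-1},b_t^{j-1}),\qquad b_t^j=g^+_{c_{j,t}}(a_s^{j-1},b_t^{j-1}).
\end{equation}

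The geometry of the model is governed by the \emph{steps} $e_j=h_j-h_{j-1}\succ0$. Let $K$ be the set of their combinations with nonnegative integer coefficients, and write $s\sqsubseteq t$ if $t-s\in K$. This is a partial order, and $s\sqsubseteq t$ implies $s\preceq t$. For small $\varepsilon>0$, the linear form $\ell(x)=\sum_i\varepsilon^ix_i$ is positive on every step. Hence the intervals $\langle s,t\rangle=\{v:s\sqsubseteq v\sqsubseteq t\}$ are finite. By induction on $j$, both variables in \eqref{rec} depend only on the sites in $\langle t-h_j,t\rangle$.

A set is \emph{convex} if it contains $\langle s,t\rangle$ whenever it contains $s$ and $t$. Every finite set $W$ has a finite convex hull $(W+K)\cap(W-K)$. A set $D$ is a \emph{lower set} if $D-K\subset D$. If $\ell$ is linear and nonnegative on the steps, then $\{\ell\le x\}$ is a lower set and $\{x\le\ell\le y\}$ is convex. Intersections of convex sets are convex, so there are convex parallelepipeds of every size. For finite convex $\Lambda$, define
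\begin{equation}\label{dens}
p_\Lambda(u)=\prod_{j=1}^m\ \prod_{t:\ t,\,t-h_j\in\Lambda}c_{j,t}\big(a^{j-1}_{t-h_j},b^{j-1}_t\big).
\end{equation}

\begin{theorem}\label{exist}
For any lags and any pair copulas, there is exactly one law of a field $U=(U_t)_{t\in\Z^k}$ such that $U_\Lambda=(U_t)_{t\in\Lambda}$ has density $p_\Lambda$ for every finite convex $\Lambda$. It has the following properties.
\begin{itemize}
\item[(a)] Each $U_t$ is uniform. If the model is homogeneous, $U$ is strictly stationary under all translations of $\Z^k$.
\item[(b)] For $s\prec t$, the conditional copula of $(U_s,U_t)$ given $\{U_v:s\prec v\prec t\}$ is $c_{j,t}$ if $t-s=h_j$, and is the independence copula otherwise.
\item[(c)] Given $\{U_s:s\prec t\}$, the variable $U_t$ has density $\prod_jc_{j,t}(a^{j-1}_{t-h_j},b_t^{j-1})$ and distribution function $b_t^m$. Moreover, $U$ is a Markov random field of finite range.
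\item[(d)] For fixed lags, $U$ can be simulated exactly on a cube of $N$ sites with $O(N)$ evaluations of the functions $g^-$ and of the inverses of the functions $g^+$.
\end{itemize}
\end{theorem}

We call $U$ an LDvine, and we obtain any continuous margin $F$ by setting $Y_t=F^{-1}(U_t)$. For $k=1$ and $h_j=j$ this is the uDvine. In general, $(U_t,U_{t+h_1})$ has copula $c_1$ in the homogeneous model, so the field can have tail dependence and asymmetry.

\medskip\noindent\textbf{Example}: Let $k=2$, $h_1=(0,1)$ and $h_2=(1,0)$. The conditional density in (c) at the site $(i,\tau)$ is
\[
c_1(u_{i,\tau-1},u_{i,\tau})\;c_2\big(g^-_{c_1}(u_{i-1,\tau},u_{i-1,\tau+1}),\,g^+_{c_1}(u_{i,\tau-1},u_{i,\tau})\big).
\]
The steps are $(0,1)$ and $(1,-1)$. Thus \eqref{dens} is the exact likelihood on every parallelogram cut out by bounds on $i$ and $i+\tau$.

\medskip\noindent\textbf{Remark 1}: The simplifying assumption is not needed for Theorems~\ref{exist} and~\ref{mix}. The copula $c_{j,t}$ may depend measurably on the values at the sites of $\langle t-h_j,t\rangle$ other than its endpoints. These sites lie between the endpoints in every ordering used in the proofs. The supremum defining $\rho_j$ below is then also taken over these values.

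\subsubsection{Ergodicity and mixing of LDvine}
In dimension two and higher, a local specification with positive densities does not ensure that dependence decays, as the Ising model at low temperature shows. For LDvine it decays whenever each pair copula has maximal correlation below one.

\begin{theorem}\label{mix}
Suppose that $\rho_j=\sup_t\rho(c_{j,t})<1$ for each $j$, and put
\[
r=\tanh\Big(\sum_{j=1}^m\artanh\rho_j\Big)<1 .
\]
For every lower set $D$ and every $n\ge0$,
\begin{equation}\label{rho}
\rho\big(U_D,\;U_{\Z^k\setminus(D+nh_m)}\big)\le r^{\,n+1}.
\end{equation}
In particular, there is $\gamma>0$ such that, for each finite $Q$,
\begin{equation}\label{decay}
\rho(U_{s+Q},U_{t+Q})\le C_Qe^{-\gamma|t-s|},
\end{equation}
and a homogeneous LDvine is mixing and ergodic. For $k\ge2$ and any $\rho_1,\dots,\rho_m\in[0,1)$, some LDvine with Gaussian pair copulas attains equality in \eqref{rho} with $n=0$.
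\end{theorem}

The two sets in \eqref{rho} may be infinite, and the bound depends neither on $k$ nor on the lags. The hypothesis is mild. A Gaussian copula has $\rho(c)$ equal to the absolute value of its parameter. A density $c\ge\varepsilon$, such as Frank's, has $\rho(c)\le1-\varepsilon$. The Clayton and Gumbel copulas, and $t$-copulas with at least two degrees of freedom, generate geometrically ergodic Markov chains \citep{CWY09}. These chains are reversible, so $\rho(c)<1$ \citep{RR97}. Rotating a copula does not change $\rho(c)$. For $k=m=1$, \eqref{rho} is the bound used by \citet{Beare10}.

\subsection{LDvine for spatio-temporal and multivariate time series}
Take the first coordinate to be time. An LDvine is then a time series of spatial fields, stationary in both time and space if homogeneous. Its temporal, spatial and lagged cross-site dependence are all specified by pair copulas. By \eqref{rho} it is exponentially $\rho$-mixing in time, although its cross-section is infinite.

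Taking the first coordinate to be the label of a series gives a different model, in which the law of each series is prescribed.

\begin{corollary}\label{multi}
Choose $d$ uDvines of order at most $p$, and a pair copula $c^{ii'}_n$ for each $1\le i<i'\le d$ and $|n|\le q$. There is a strictly stationary $d$-variate Markov chain of finite order whose components are exactly these uDvines, and in which $c_n^{ii'}$ is the conditional copula of $(U_{i,\tau},U_{i',\tau+n})$ given the future of the first, the past of the second and the series $i+1,\dots,i'-1$. It has density \eqref{dens} on every window $\{(i,\tau):1\le i\le d,\ T_1\le\tau+\kappa i\le T_2\}$, where $\kappa=\max(p+q,2q)$. If all pair copulas have maximal correlation below one, it is exponentially $\rho$-mixing.
\end{corollary}

Lags of both signs are allowed, so either series can lead the other. CuDvine preserves its component laws by assuming away such effects.

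\subsection{Relationship with existing modeling approaches}
The closest earlier work is linear. \citet{Marzetta80} showed that a finite array of lexicographic partial correlations, each of modulus below one, defines a stable autoregression on $\Z^2$. That is the Gaussian planar case of our model, and the lexicographic ordering is taken from it. His arguments concern covariances and polynomials and do not apply to copulas.

The unilateral fields of \citet{Pickard80} have explicit likelihoods, but they are nearest-neighbor models whose local laws must satisfy constraints. The mixture processes of \citet{ZKS23} have prescribed margins and explicit conditional densities. These densities are restricted to mixtures of one-neighbor kernels, and the processes are not stationary in general. Pair-copula Bayesian networks \citep{BauerCzado16}, including the integration-free ones of \citet{DHK25}, are defined on a fixed finite graph. Gaussian vector autoregressions with prescribed component processes are studied by \citet{ZJN24}.

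Our proof of Theorem~\ref{mix} borrows from \citet{Peyre10} the idea of tensorizing maximal correlations by martingale differences in two indices. He uses a different conditioning, and his bounds become trivial when the pairwise correlations are large. Ours stays below one because the two sides are conditioned in opposite directions. In the linear case, the hyperbolic addition law is familiar from the nonlinear Fourier transform \citep{TT12}.

\section{Estimation and Inference}
\subsection{Sequential estimation and selection}
We observe $Y_t=F^{-1}(U_t)$ on $\Lambda_n=\{1,\dots,n\}^k$, where $U$ is a homogeneous LDvine with known lags and $F$ is continuous and unknown. Some of the pair copulas may be independence copulas. Put $N=n^k$, $Q=\langle-h_m,0\rangle$ and $\Lambda_n^\circ=\{t:t+Q\subset\Lambda_n\}$.

Let $c_j=c_j(\cdot;\beta_j^0)$ belong to a parametric family. Let $\hat U_t$ be the rank of $Y_t$ divided by $N+1$, and compute $\hat a,\hat b$ from $\hat U$ by \eqref{rec}. For $j=1,\dots,m$ in turn, $\hat\beta_j$ maximizes
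\[
L_j(\beta_j)=\sum_{t\in\Lambda_n^\circ}\log c_j\big(\hat a^{j-1}_{t-h_j},\hat b_t^{j-1};\beta_j\big),
\]
with the earlier parameters fixed at their estimates. This is the stepwise estimator studied by \citet{Haff13} for independent vectors and by \citet{NKM} for time series. If the families are unknown, we follow \citet{ZSZ}. At stage $j$ we keep, among finitely many candidates, the one minimizing $-2\max L_j+(\dim\beta_j)\log N$. The independence copula is allowed as a candidate of dimension zero.

\subsection{Consistency and normality}
Call a function \emph{tame of order $i$} if it is $i$ times continuously differentiable, and it and its partial derivatives up to order $i$ are bounded by a polynomial, uniformly in any parameter $\beta$. Derivatives in $\beta$ are included. Tameness is preserved by composition. We impose two conditions on a family $c(\cdot;\beta)$.
\begin{itemize}
\item[C1.] The parameter set is compact and convex. The functions $\log c$, $\logit g_c^-$ and $\logit g_c^+$ are tame of order 3 in $(\logit a,\logit b;\beta)$.
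\item[C2.] The true copula corresponds to exactly one parameter. This parameter is an interior point, and the expected Hessian of $\log c$ there is nonsingular.
\end{itemize}
Condition C1 allows unbounded densities and tail dependence. It holds for the Gaussian, Frank and Clayton families and their rotations, on compact parameter intervals (see the Appendix).

Let $Z_t=\logit U_t$. Write $\psi(Z_{t+Q};\beta)$ for the vector of the $m$ stagewise scores at $t$, that is, the gradients in $\beta_j$ of $\log c_j(a^{j-1}_{t-h_j},b_t^{j-1};\beta_j)$. Evaluating at $\beta^0$, define $B=-E\,\partial\psi/\partial\beta'$ and
\begin{equation}\label{W}
W(v)=\sum_{q\in Q}E\Big[\partial_q\psi(Z_Q)\,\frac{I(v\le U_q)-U_q}{U_q(1-U_q)}\Big],\qquad \xi_t=\psi(Z_{t+Q})+W(U_t),
\end{equation}
where $\partial_q$ is the derivative in $Z_q$.

\begin{theorem}\label{est}
Assume $\rho(c_j)<1$ for all $j$.
\begin{itemize}
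\item[(a)] If each family satisfies C1 and C2, then $\Sigma=\sum_{h\in\Z^k}\Cov(\xi_0,\xi_h)$ converges absolutely, $B$ is invertible, and
\[
\sqrt N(\hat\beta-\beta^0)\to\mathcal N\big(0,B^{-1}\Sigma(B^{-1})'\big)\quad\text{in distribution.}
\]
\item[(b)] Suppose that at each stage all candidates satisfy C1, those containing $c_j$ satisfy C2, and exactly one of the latter has the smallest dimension. Then sequential BIC selects that family at every stage, with probability tending to one.
\end{itemize}
\end{theorem}

The term $W$ accounts for the estimation of $F$, as in \citet{CF06}. By (b), a rule that stops at the first selected independence copula finds the true order, provided no copula before the last active lag is the independence copula.

\section{Flexibility of LDvine}
Consistency and a closed-form likelihood might be expected to confine LDvine to a small part of the space of random fields. At the level of finite-dimensional distributions they do not.

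\begin{theorem}\label{dense}
Every strictly stationary field on $\Z^k$ with uniform margins is the limit, in finite-dimensional distributions, of homogeneous LDvines with $m=k$ pair copulas whose densities are bounded and bounded away from zero.
\end{theorem}

The approximating fields are simplified vines, and Theorem~\ref{mix} applies to each of them. Their lags and copulas vary along the sequence. A density theorem for simplified vines in fixed dimension is due to \citet{MFT21}, who also show that it fails in stronger topologies. Our copulas, too, store information in fine digits. Thus Theorem~\ref{dense} describes the closure of the class and gives no rate for parametric families.

\section{Conclusion}
We have constructed stationary vine copula random fields in every dimension, with no restriction on the pair copulas. They have explicit likelihoods, obey a sharp mixing bound, are dense among stationary fields, and can be estimated and selected from one realization.

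Two limitations should be noted. First, the index set is a lattice, and a construction on $\mathbb R^k$ remains open. Second, the model is directional. Two sites that are incomparable for $\sqsubseteq$ are independent, so nearly isotropic dependence requires enough lags to make $K$ a wide cone. For the same geometric reason, a rectangle need not be convex. On a rectangle, Theorem~\ref{exist}(c) gives the conditional densities of all sites outside a boundary layer, and these suffice for Theorem~\ref{est}.

\appendix
\section*{Appendix: Proofs}
\subsection*{A.1\quad Proofs of Theorem~\ref{exist} and Corollary~\ref{multi}}
An enumeration $t_1,\dots,t_T$ of a finite set is \emph{compatible} if $t_i\sqsubseteq t_l$ implies $i\le l$.

\begin{lemma}\label{order}
Let $\Lambda$ be finite and convex. In every compatible enumeration, $p_\Lambda$ is the density of the D-vine that has $c_{j,t}$ on each pair $(t-h_j,t)$ and the independence copula on all other pairs.
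\end{lemma}
\begin{proof}
We have $s\sqsubseteq s+h_1\sqsubseteq\dots\sqsubseteq s+h_m$. By convexity, the sites $s+h_j$ that lie in $\Lambda$ are $s+h_1,\dots,s+h_J$ for some $J$, and they follow $s$ in this order. Likewise the sites $t-h_1,t-h_2,\dots$ that lie in $\Lambda$ are met in this order when one moves backwards from $t$.

An independence copula leaves both arguments of the D-vine recursion unchanged. Induction on $l-i$ therefore gives $a_{il}=a^j_{t_i}$ and $b_{il}=b^{j'}_{t_l}$. Here $j$ counts the sites of the form $t_i+h_\alpha$ among $t_{i+1},\dots,t_l$, and $j'$ counts the sites of the form $t_l-h_\alpha$ among $t_i,\dots,t_{l-1}$. In particular, if $t_l-t_i=h_j$, the arguments of the pair $(i,l)$ are $a_{t_i}^{j-1}$ and $b_{t_l}^{j-1}$. This gives \eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\Lambda\subset\Lambda'$ be finite and convex. Enumerate $\Lambda'$ by listing the three sets
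\[
\Lambda'\setminus(\Lambda+K),\qquad\Lambda,\qquad\big(\Lambda'\cap(\Lambda+K)\big)\setminus\Lambda
\]
one after another, each lexicographically. A site of $\Lambda+K$ cannot lie below a site of the first set. By convexity of $\Lambda$, a site of the third set cannot lie below a site of $\Lambda$. So the enumeration is compatible, and $\Lambda$ is a consecutive block. By Lemma~\ref{order} and (D1), $p_\Lambda$ is a margin of $p_{\Lambda'}$. Every finite set has a finite convex hull, so Kolmogorov's theorem gives existence and uniqueness.

Part (a) follows because singletons are convex and translates of convex sets are convex.

For (b), exhaust $\{v:s\preceq v\preceq t\}$ by finite convex sets containing $s$ and $t$, enumerated lexicographically. In each of them, (D2) gives the stated copula. The conditional density of $(U_s,U_t)$ given the other sites is the product of the factors having $s$ or $t$ as an endpoint. These factors involve finitely many sites, so the conditional density is eventually unchanged along the exhaustion. It is therefore also the conditional density given all sites in between.

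The first claim in (c) follows in the same way from (D3). For the second, let $A$ be finite and $\Lambda$ a large convex set. The conditional density of $U_A$ given $U_{\Lambda\setminus A}$ is the normalized product of the factors that involve $A$. It does not depend on $\Lambda$, and it involves only sites within a fixed distance of $A$.

For (d), take $\ell$ positive on the steps. If $v\in\langle s,t\rangle$, then $|v-s|\le C\ell(v-s)\le C\ell(t-s)$. So the hull of the cube has $O(N)$ sites. Visit them lexicographically. If the hull contains exactly $J$ of the sites $t-h_j$, draw $b_t^J$ uniformly, invert \eqref{rec} down to $b_t^0=U_t$, and compute $a^j_{t-h_j}$ for $j\le J$. By (D3) this is exact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{multi}]
Take $k=2$, with lags $(0,1),\dots,(0,p)$ and $(l,n)$ for $1\le l<d$, $|n|\le q$. Give the prescribed copulas to the pairs within rows $1,\dots,d$, and independence copulas to all other pairs. The model is invariant under shifts in $\tau$, and hence so is its law. Row segments are convex, and \eqref{dens} on a segment of row $i$ is the density of the $i$th uDvine. The conditional copulas are given by Theorem~\ref{exist}(b).

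The forms $i$ and $\tau+\kappa i$ are nonnegative on the steps, so the stated windows are convex. Each factor in \eqref{dens} involves times at most some fixed $R$ apart. Hence the values at $\tau\le0$ and at $\tau>R$ are conditionally independent given those at $1\le\tau\le R$, which is the Markov property. Finally, apply \eqref{rho} to $D=\{\tau+\kappa i\le\kappa d\}$.
\end{proof}

\subsection*{A.2\quad Proof of Theorem~\ref{mix}}
\begin{lemma}\label{angle}
Let $M_1,M_2$ be closed subspaces of a real Hilbert space, with projections $P_1,P_2$. Suppose that $|\langle x,y\rangle|\le\rho\|x\|\|y\|$ for $x\in M_1$ and $y\in M_2$, where $\rho<1$. Then, for every $g$,
\[
\|g-P_1g\|+\|g-P_2g\|\ge\sqrt{\frac{1-\rho}{1+\rho}}\,\big(\|P_1g\|+\|P_2g\|\big).
\]
\end{lemma}
\begin{proof}
We may assume that the right side is nonzero. Let $\omega_i\in[0,\pi/2]$ be the angle between $g$ and $M_i$. The triangle inequality for angles gives $\omega_1+\omega_2\ge\arccos\rho$. The ratio of the two sums of norms is
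\[
\frac{\sin\omega_1+\sin\omega_2}{\cos\omega_1+\cos\omega_2}=\tan\frac{\omega_1+\omega_2}2\ge\tan\frac{\arccos\rho}2=\sqrt{\frac{1-\rho}{1+\rho}}.\qedhere
\]
\end{proof}

By density in $L^2$, it suffices to prove \eqref{rho} with both sets intersected with a finite convex set $\Lambda$.

\emph{Step 1: the case $n=0$.} List $\Lambda\cap D$ lexicographically as $t_1,\dots,t_v$, and then $\Lambda\setminus D$ lexicographically as $t_{v+1},\dots,t_T$. Since $D$ is a lower set, this enumeration is compatible. So $X_i=U_{t_i}$ is a D-vine by Lemma~\ref{order}. Let $f$ be a function of $X_1,\dots,X_v$ with mean zero and $L^2$ norm one. For $1\le i\le v+1$ and $v\le l\le T$, put
\[
f_{i,l}=E(f\mid X_i,\dots,X_l),\qquad\phi(i,l)=\|f_{i,l}\|^2,
\]
with $f_{v+1,v}=0$. We must show that $x=\|f_{v+1,T}\|$ is at most $r$.

Consider paths from $(v+1,T)$ to $(1,v)$ in which each move lowers $i$ or $l$ by one. The function $\phi$ rises when $i$ is lowered and falls when $l$ is lowered. Let $A^2$ be the total rise and $B^2$ the total fall along a path, with $A,B\ge0$. The path through $(v+1,v)$ has $A=1$ and $B=x$. The path through $(1,T)$ has $A=\sqrt{1-x^2}$ and $B=0$, because $f_{1,l}=f$ for all $l$.

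We deform the first path into the second. For $i\le v<l$, \emph{flipping the cell} $(i,l)$ means replacing
\[
(i+1,l)\to(i+1,l-1)\to(i,l-1)\qquad\text{by}\qquad(i+1,l)\to(i,l)\to(i,l-1).
\]
The lag $t_l-t_i$ of a cell is, for $\prec$, strictly increasing in $l$ and strictly decreasing in $i$. We can therefore flip the cells in increasing order of their lags. Cells with the same lag lie in different rows and columns, so they involve different moves and can be flipped simultaneously.

Fix a lag $h$. Put $\rho=\rho_j$ if $h=h_j$, and $\rho=0$ if $h$ is none of the $h_j$. For a cell $(i,l)$ of lag $h$, write $V=(X_{i+1},\dots,X_{l-1})$ and define
\[
g=f_{i,l}-f_{i+1,l-1},\qquad M_1=L^2(X_i,V)\ominus L^2(V),\qquad M_2=L^2(V,X_l)\ominus L^2(V).
\]
By (D2) and the Cauchy--Schwarz inequality, $M_1$ and $M_2$ satisfy the hypothesis of Lemma~\ref{angle} with this $\rho$. Also $P_1g=f_{i,l-1}-f_{i+1,l-1}$ and $P_2g=f_{i+1,l}-f_{i+1,l-1}$. So the rise and the fall before the flip are $\|P_1g\|^2$ and $\|P_2g\|^2$. After the flip they are $\|g-P_2g\|^2$ and $\|g-P_1g\|^2$.

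Take the orthogonal direct sum of these triples over all cells of lag $h$. Add one more summand $\mathbb R^2$, with the coordinate axes as $M_1$ and $M_2$. The coordinates of its vector $g$ are the square roots of the total rise and total fall of the unchanged moves. Lemma~\ref{angle} applies to the direct sum. It shows that flipping all cells of lag $h$ multiplies $A+B$ by at least $\sqrt{(1-\rho)/(1+\rho)}$.

Multiplying over all lags, we get
\[
\sqrt{1-x^2}\ge(1+x)\prod_{j=1}^m\sqrt{\frac{1-\rho_j}{1+\rho_j}} .
\]
This is equivalent to $x\le r$.

\emph{Step 2: general $n$.} The lower sets $D_n=D+nh_m$ increase with $n$. Suppose the factor of $p_\Lambda$ for the pair $(t-h_j,t)$ involves a site of $D_n$. Then $t-h_m\in D_n$, so all sites of that factor lie in $D_{n+1}$. Hence, within $\Lambda$, the values on $D_n$ and those outside $D_{n+1}$ are conditionally independent given the values on $D_{n+1}\setminus D_n$.

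It follows that $f_n=E(f\mid U_{\Lambda\setminus D_n})$ is a function of $U_{\Lambda\cap D_{n+1}}$. Since $f_{n+1}=E(f_n\mid U_{\Lambda\setminus D_{n+1}})$, Step 1 applied to $D_{n+1}$ gives $\|f_{n+1}\|\le r\|f_n\|$. This proves \eqref{rho}.

The linear forms that are positive on all steps form a nonempty open set. Choose $k$ linearly independent ones, $\ell_1,\dots,\ell_k$. For any $s,t$, one of them satisfies $|\ell_i(t-s)|\ge c|t-s|$, where $c>0$ is a constant. Applying \eqref{rho} to a half-space $\{\ell_i\le x\}$ gives \eqref{decay}. Mixing follows by approximation with local functions.

\emph{Step 3: sharpness.} Take $h_j=(1,j,0,\dots,0)$ and Gaussian $c_j$ with parameter $\rho_j$. Consider the rows $\{(i,\tau,0,\dots,0):\tau\in\Z\}$ for $i=0,1$. Their segments are convex and contain no pair at a lag $h_j$, so each row is i.i.d. Let $A_j$ be $T^{-1/2}$ times the sum of $\Phi^{-1}(a_s^j)$ over $1\le\tau\le T$ in row 0. Define $B_j$ in the same way from $b_t^j$ in row 1. By \eqref{rec}, up to errors $O(T^{-1/2})$ in $L^2$,
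\[
A_j=\frac{A_{j-1}-\rho_jB_{j-1}}{\sqrt{1-\rho_j^2}},\qquad B_j=\frac{B_{j-1}-\rho_jA_{j-1}}{\sqrt{1-\rho_j^2}} .
\]
These are hyperbolic rotations, so $B_m=B_0\cosh\theta-A_0\sinh\theta+o(1)$ with $\theta=\sum_j\artanh\rho_j$. By Theorem~\ref{exist}(c), $B_m$ is independent of $A_0$. Since $A_0$ and $B_0$ have unit variance, their correlation tends to $\tanh\theta=r$. So equality holds when $D$ is the set of sites with first coordinate at most zero. \qed

\subsection*{A.3\quad Proof of Theorem~\ref{est}}
Write $\avg$ for the average over $t\in\Lambda_n^\circ$, and $\tilde O_p$ for $O_p$ up to powers of $\log N$. By \eqref{decay}, for any square-integrable $\zeta_t=\zeta(U_{t+Q})$ and any finite $A$,
\begin{equation}\label{var}
\sum_h|\Cov(\zeta_0,\zeta_h)|\le C\Var\zeta_0,\qquad\Var\Big(\sum_{t\in A}\zeta_t\Big)\le C|A|\,E\zeta_0^2 ,
\end{equation}
where $C$ does not depend on $\zeta$. In particular, $o(N)$ sites can be added to or removed from a centered sum at a cost $o_p(\sqrt N)$.

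\begin{lemma}\label{clt}
If $E\zeta_0=0$, then $\sqrt N\avg\zeta_t\to\mathcal N(0,\sigma^2)$ in distribution, where $\sigma^2=\sum_h\Cov(\zeta_0,\zeta_h)$.
\end{lemma}
\begin{proof}
By truncation and \eqref{var}, we may assume that $\zeta$ is bounded. We use Bernstein's blocks. In the coordinates $\ell_1,\dots,\ell_k$ of A.2, take cubes of side $n^{1/4}$, separated by corridors of width $\log^2n$, and keep those that lie inside the observation region. Only $o(N)$ sites are lost.

Split the family of blocks repeatedly along corridors, first for $\ell_1$, then for $\ell_2$, and so on. By \eqref{rho}, the characteristic function of the total differs from the product over the blocks by $O(Ne^{-c\log^2n})\to0$. Each block sum is $O(n^{k/4})=o(\sqrt N)$. By \eqref{var}, its variance is $\sigma^2+o(1)$ times its number of sites, uniformly over blocks. Lindeberg's theorem completes the proof.
\end{proof}

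\begin{lemma}\label{rank}
Let $\hat Z_t=\logit\hat U_t$, and let $\psi(z;\beta)$ be any function of $z\in\mathbb R^Q$ and of $\beta$ in a compact convex set.
\begin{itemize}
\item[(i)] If $\psi$ is tame of order 1, then $\sup_\beta|\avg\psi(\hat Z_{t+Q};\beta)-E\psi(Z_Q;\beta)|\to0$ in probability.
\item[(ii)] If $\psi$ is tame of order 2, then for fixed $\beta$ the function $W$ in \eqref{W} is square-integrable with mean zero, and
\[
\avg\psi(\hat Z_{t+Q})=\avg\{\psi(Z_{t+Q})+W(U_t)\}+o_p(N^{-1/2}).
\]
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The empirical process.} Let $\nu$ be the empirical measure of $(U_t)_{t\in\Lambda_n}$ minus Lebesgue measure, and put $G(u)=\nu([0,u])$. By \eqref{var}, $E\nu(J)^2\le C|J|/N$ for every interval $J$. Choose $L$ with $1/(2N)<2^{-L}\le1/N$. Let $x=2^{-i}$ with $i\le L$, and let $u\le x$ be a multiple of $2^{-L}$. Then $[0,u]$ is a union of at most $L+1$ dyadic subintervals of $[0,x]$, of levels at most $L$. Hence
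\[
E\max_uG(u)^2\le C(L+1)^2x/N .
\]
By monotonicity of the empirical distribution function, other values of $u$ add at most $1/N$ to the maximum of $|G|$. Divide by $x$, sum over $i$, and argue symmetrically near 1. This gives
\begin{equation}\label{weighted}
\sup_{1/N\le u\le1-1/N}\frac{G(u)^2}{u(1-u)}=\tilde O_p(1/N).
\end{equation}

\emph{Linearization.} Put $\delta=N^{-3/4}$ and $\Delta_t=U_t(1-U_t)$. Call a site \emph{good} if $\delta\le U_t\le1-\delta$. We have $\hat U_t-U_t=G(U_t)+O(1/N)$. By \eqref{weighted}, this is $o_p(\Delta_t)$ uniformly over good sites. So, uniformly over these sites,
\[
\hat Z_t-Z_t=\frac{G(U_t)}{\Delta_t}+\tilde O_p\Big(\frac1{N\Delta_t}\Big),\qquad(\hat Z_t-Z_t)^2=\tilde O_p\Big(\frac1{N\Delta_t}\Big).
\]
By Markov's inequality, the sum of $1/\Delta_t$ over good sites is $O_p(N\log N)$, and there are $O_p(N\delta)$ other sites. Also, the maximum of all $|Z_t|$ and $|\hat Z_t|$ is $O_p(\log N)$. So $\psi$ and its derivatives are $\tilde O_p(1)$ at all points used below.

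It follows that $N^{-1}\sum_{t\in\Lambda_n}|\hat Z_t-Z_t|=\tilde O_p(N^{-1/2})$. In (i) we may therefore replace $\hat Z$ by $Z$. Then (i) follows from \eqref{var} and a finite net, since $\psi$ is Lipschitz in $\beta$ with an integrable constant.

For (ii), Taylor's formula gives
\begin{equation}\label{lin}
\avg\{\psi(\hat Z_{t+Q})-\psi(Z_{t+Q})\}=\sum_{q\in Q}\avg w_{q,t}\,G(U_{t+q})+\tilde O_p(N^{-3/4}),
\end{equation}
where $w_{q,t}=\partial_q\psi(Z_{t+Q})\,I(t+q\text{ is good})/\Delta_{t+q}$.

\emph{The degenerate part.} Fix $q$ and write $w=w_{q,0}$. All moments of $\partial_q\psi(Z_Q)$ are finite. H\"older's inequality with exponents $5$ and $5/4$ gives $\|w\|\le C\delta^{-3/5}=CN^{9/20}$. Define the signed measure
\[
\mu(J)=\avg w_{q,t}I(U_{t+q}\in J)-Ew_J,\qquad w_J=wI(U_q\in J).
\]
By \eqref{var}, $\|\mu(J)\|\le CN^{-1/2}\|w_J\|$ and $\|\nu(J)\|\le C(|J|/N)^{1/2}$. If $|J|=2^{-L}$, the same bounds hold for the total variations $|\mu|(J)$ and $|\nu|(J)$, because $E|w_J|\le|J|^{1/2}\|w_J\|$.

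Now $\int G\,d\mu=(\nu\otimes\mu)\{(v,u):v\le u\}$. Split this triangle into $L+1$ layers. For $l\le L$, layer $l$ consists of the squares $J\times J'$, where $J$ and $J'$ are the left and right halves of a dyadic interval of level $l-1$. The last layer lies in the diagonal squares of level $L$. By the Cauchy--Schwarz inequality, each layer contributes at most $C\|w\|/N$ in $L^1$. Hence $\int G\,d\mu=\tilde O_p(N^{-11/20})$.

\emph{The linear part.} The right side of \eqref{lin} therefore equals $N^{-1}\sum_{t\in\Lambda_n}W_\delta(U_t)+o_p(N^{-1/2})$. Here $W_\delta$ is \eqref{W} with the indicator that $q$ is good inserted in the $q$th expectation. Minkowski's inequality gives $\|W\|\le\sum_qE|\partial_q\psi|\Delta_q^{-1/2}$, which is finite by H\"older's inequality. In the same way $\|W-W_\delta\|\to0$. Both functions have mean zero, so \eqref{var} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est}]
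(a) By C1 and \eqref{rec}, the summand of $L_j$ is tame of order 3 in $(\hat Z_{t+Q};\beta_1,\dots,\beta_j)$. By Lemma~\ref{rank}(i), its average converges uniformly to a continuous limit. When the earlier parameters are the true ones, $(a^{j-1}_{t-h_j},b_t^{j-1})$ has density $c_j$ by (D2). By Jensen's inequality and C2, the limit is then maximized only at $\beta_j^0$. Induction on $j$ gives consistency.

This also gives $E\psi(Z_Q;\beta^0)=0$, since tameness justifies differentiating under the expectation. The matrix $B$ is block triangular, and its diagonal blocks are nonsingular by C2. With probability tending to one, $\avg\psi(\hat Z_{t+Q};\hat\beta)=0$. Expand in $\beta$, and apply Lemma~\ref{rank}(i) to $\partial\psi/\partial\beta'$ and Lemma~\ref{rank}(ii) to $\psi$. The result is
\[
\hat\beta-\beta^0=B^{-1}\avg\xi_t+o_p(N^{-1/2}).
\]
Lemma~\ref{clt}, \eqref{var} and the Cram\'er--Wold device prove (a).

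(b) Use induction on $j$, and work on the event that the earlier selections are the stated ones. Let $L^*$ be the value of $L_j$ at the true copula, computed with the earlier estimates.

Suppose a candidate does not contain $c_j$. By Lemma~\ref{rank}(i), compactness and Jensen's inequality, there is $\eta>0$ such that $\max L_j\le L^*-\eta N$ with probability tending to one. Suppose instead that it contains $c_j$. By (a), its maximizer is within $O_p(N^{-1/2})$ of the true parameter. Taylor's formula at the maximizer then gives $\max L_j=L^*+O_p(1)$. Since $\log N\to\infty$ and $\log N=o(N)$, BIC selects the candidate of smallest dimension that contains $c_j$.
\end{proof}

\noindent\emph{Verification of C1.} Let $\lambda$ be the inverse of $\logit$. The functions $\lambda$ and $\log\lambda$ are tame of every order.

For the Gaussian family, $\Phi^{-1}\circ\lambda$ and $\logit\circ\,\Phi$ are tame by Mills' ratio. In normal scores, $\log c$ is quadratic and $\Phi^{-1}(g^\pm_c)$ is linear.

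The Frank density is smooth and positive on the closed square. So $g_c^+/b$ and $(1-g_c^+)/(1-b)$ are smooth and positive there, which makes $\logit g_c^+-\logit b$ smooth on the closed square.

For the Clayton family with $\theta>0$, the function $R_\theta(z)=\logit(\lambda(z)^\theta)$ is tame. As $z\to-\infty$, this follows from $\lambda^\theta=\exp(\theta\log\lambda)$. As $z\to\infty$, it follows because $(1-u^\theta)/(1-u)$ is smooth and positive near $u=1$. With $y=R_\theta(\logit b)-\theta\log a$, we have $\logit g_c^+=R_{1+1/\theta}(y)$ and
\[
\log c=\log(1+\theta)+\theta\log a-(1+\theta)\log b+(2+1/\theta)\log\lambda(y).
\]
In each case $g_c^-$ follows by symmetry. Rotations only change the signs of logits.

\subsection*{A.4\quad Proof of Theorem~\ref{dense}}
Convergence of finite-dimensional distributions on $[0,1]^{\Z^k}$ is metrizable. So we may approximate the given field $U$ in successive steps.

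\emph{Step 1: a local function of i.i.d.\ digits.} Attach to the sites $v$ independent uniform marks and independent copies $U^{(v)}$ of $U$. Let $v(t)$ be the site with the largest mark in $t+[-R,R]^k$, and put $U'_t=U^{(v(t))}_{t-v(t)}$. This field is stationary with uniform margins. For a finite set $A$, the probability that $v(t)$ is constant on $A$ tends to one as $R\to\infty$. Conditionally on this event, $U'_A$ has the law of $U_A$. So it suffices to approximate $U'$.

Code the data attached to $v$ by one uniform variable, and let $\eta_v$ be its first digit in base $M$. Then $U'_t$ is a function of the uniform variables in $t+[-R,R]^k$. Its conditional expectation $U''_t$ given $\eta$ is a function of the digits in that box, and $\epsilon_M=E|U''_t-U'_t|\to0$ as $M\to\infty$.

\emph{Step 2: an encoding.} Put $n=2R+3$. In this proof let $Q=\{0,\dots,n-1\}^k$, and let $Q^\circ=\{q\in Q:1\le q_k\le n-2\}$. After translating $U'$ and $U''$, which does not change their joint law, we can write $U''_t=\Gamma\big((\eta_{t-q})_{q\in Q^\circ}\big)$. List all digit patterns on $Q^\circ$ in an order along which $\Gamma$ is nondecreasing.

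Read a number $u\in(0,1)$, written in base $M$, as follows. Its first $|Q^\circ|$ digits give the position of a pattern $(x(q))_{q\in Q^\circ}$ in the list. Its next digits are the $x(q)$, $q\in Q\setminus Q^\circ$, in lexicographic order. The rest form the \emph{remainder}. Under Lebesgue measure, the $x(q)$ and the remainder are independent and uniform.

Let $V_t$ be the number with $x(q)=\eta_{t-q}$ and a fresh independent uniform remainder. Then $V_t$ is uniform and $U''_t$ is a nondecreasing function of it. The monotone coupling minimizes the $L^1$ distance among couplings of two given laws, so $E|V_t-U''_t|\le\epsilon_M$. It therefore suffices to approximate $V$.

\emph{Step 3: $V$ is an LDvine.} For $1\le j\le k$, let $h_j$ consist of $k-j$ zeros, then a one, then $j-1$ entries $-(n-1)$. Then $0\prec h_1\prec\dots\prec h_k$. Let $S_j$ be the set of $q\in Q$ that end in exactly $j-1$ coordinates equal to $n-1$. The lexicographic successor in $Q$ of $q\in S_j$ is $q+h_j$. The sets $S_j$ are disjoint, the sets $T_j=S_j+h_j$ are disjoint, and $Q^\circ=S_1\cap T_1$.

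We define $c_j(a,b)$ by labeling the digits of its arguments. For $j=1$, read $a$ and $b$ as in Step 2. For $j>1$, label the leading digits of $a$ by $Q\setminus(S_1\cup\dots\cup S_{j-1})$ and those of $b$ by $Q\setminus(T_1\cup\dots\cup T_{j-1})$, both in lexicographic order. Put
\[
c_j(a,b)=M^{|S_j|}\,I\big(\text{digit $q$ of $a$ equals digit $q+h_j$ of $b$ for all }q\in S_j\big).
\]
This is a pair copula. Given $b$, the variable $a$ is uniform on the numbers with prescribed digits in certain positions. For $j=1$ these positions include the whole leading block, because $Q^\circ\subset S_1$. So where $c_j>0$, the number $g^-_{c_j}(a,b)$ is obtained from $a$ by deleting the digits in those positions. Likewise $g^+_{c_j}$ deletes from $b$ the digits labeled by $T_j$.

Write $x_t(q)$ for the digits of $u_t$. By induction on $j$, up to a null set, $p_\Lambda$ is a constant times the indicator of the equalities
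\[
x_{t+h_j}(q+h_j)=x_t(q)\qquad(q\in S_j;\ \ t,\,t+h_j\in\Lambda).
\]
Under $p_\Lambda$, the classes of digits identified by these equalities take i.i.d.\ uniform values, and the remainders are independent and uniform. Each equality preserves $t-q$. For fixed $v$, the equalities link successively all pairs $(v+q,q)$, $q\in Q$, provided $v+Q\subset\Lambda$. So if $\Lambda\supset A-Q+Q$, the digits $x_t(q)$ with $t\in A$ have the joint law of the $\eta_{t-q}$. Hence this LDvine has the law of $V$.

\emph{Step 4: positive densities.} Replace $c_j$ by $(1-\varepsilon)c_j+\varepsilon$, and call the new densities $p_\Lambda^\varepsilon$. Let $u$ be a point with irrational coordinates and $p_\Lambda(u)>0$. All arguments in \eqref{dens} are irrational at $u$. At such arguments $c_j$ is locally constant and $g^\pm_{c_j}$ is continuous. The perturbed functions converge uniformly as $\varepsilon\to0$, so induction on $j$ gives $p_\Lambda^\varepsilon(u)\to p_\Lambda(u)$. By dominated convergence, $\int(p_\Lambda-p_\Lambda^\varepsilon)^+\to0$. Thus the perturbed LDvines converge to $V$ in total variation on every finite set. \qed

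\end{document}
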